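\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\eps}{\varepsilon}
\newcommand{\RTT}{\mathbf{RTT}}
\newcommand{\COV}{\mathbf{COV}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cT}{\mathcal T}
\newcommand{\bN}{\overline N}

\title{Clique-factors in graphs with small $\ell$-independence number:\\ the threshold with a linear error term}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\alpha_\ell(G)$ be the largest order of a $K_\ell$-free induced subgraph of $G$. Hou, Wang and Yin recently determined, up to $o(n)$, the minimum degree forcing a $K_r$-factor in $n$-vertex graphs with $\alpha_\ell(G)=o(n)$. We show that for $\alpha_\ell(G)\le m$, with $m\ge C\sqrt{n\log n}$, the threshold is within $O(m)$ of the larger of two quantities: an explicit multiple of $n$, and the degree needed to put every vertex in a copy of $K_r$. The one exception is that, when $\ell\ge3$ divides $r$ and the second quantity exceeds the first by at most $o(n)$, we obtain an additional error $o(n)$. We also find the asymptotic threshold for smaller $m$, outside finitely many constant-factor windows. For $\ell=2$ this gives the order of the second term in the theorem of Knierim and Su, and an explicit threshold for $\alpha(G)\le n^c$ whenever $1/c$ is not an integer.
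\end{abstract}

\section{Introduction}

A \emph{$K_r$-tiling} of a graph $G$ is a family of vertex-disjoint copies of $K_r$, and it is a \emph{$K_r$-factor} if it covers $V(G)$. By the Hajnal--Szemer\'edi theorem~\cite{HS}, a graph on $n\in r\mathbb N$ vertices with $\delta(G)\ge(1-\frac1r)n$ has a $K_r$-factor. The extremal graphs have large independent sets. One may therefore ask how far the bound drops when the \emph{$\ell$-independence number} $\alpha_\ell(G)$, the largest size of a vertex set spanning no $K_\ell$, is small.

\subsection{Motivation}

For $\alpha(G)=\alpha_2(G)=o(n)$ the threshold is $\max\{\frac12,\frac{r-2}r\}n+o(n)$. This is due to Balogh, Molla and Sharifzadeh~\cite{BMS} for $r=3$ and to Knierim and Su~\cite{KS} for $r\ge4$. Nenadov and Pehova~\cite{NP} posed the problem for general $\ell$ and solved it for $r=\ell+1$. The range $\ell\ge\frac34r$ was settled by Chang, Han, Kim, Wang and Yang~\cite{CHKWY}, and the case $r=\ell+2$ by Chen, Han and Yang~\cite{CHY}. Han, Hu, Wang and Yang~\cite{HHWY} treated all $r>\ell$ when $\alpha_\ell(G)\le n^{1-\omega(n)\log^{-\lambda}n}$, where $\lambda=1/\lfloor r/\ell+1\rfloor$ and $\omega(n)\to\infty$. Their bound is sharp down to $\alpha_\ell(G)=n^{1-\gamma}$ for $\gamma<\frac{\ell-1}{\ell^2+2\ell}$.

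Hou, Wang and Yin then proved the following theorem. Here $\varrho_\ell(t)$ is the Ramsey--Tur\'an density, the limiting maximum edge density of $K_t$-free graphs with $\alpha_\ell=o(n)$, and $\varrho_\ell(\ell)=0$.

\begin{theorem}[\cite{HWY}]\label{thm:HWY}
For $r>\ell\ge2$ and $\mu>0$ there is $\alpha>0$ such that, for large $n\in r\mathbb N$, every $n$-vertex graph $G$ with $\alpha_\ell(G)\le\alpha n$ and $\delta(G)\ge\big(\max\{\frac{r-\ell}r,\frac1{2-\varrho_\ell(r-1)}\}+\mu\big)n$ has a $K_r$-factor.
\end{theorem}

Two questions remain. The first is the size of the error term. In~\cite{HWY}, $\alpha$ depends on $\mu$ through the regularity lemma, whereas for single cliques and $\ell=2$ the true dependence is linear~\cite{FLZ,LR}. The second, raised at the end of~\cite{HHWY}, is how the threshold behaves as the bound on $\alpha_\ell(G)$ runs through the whole interval $(1,n)$. We address both.

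\subsection{Main results and discussion}

Put
\[
\tau_\ell(r):=\max\Big\{\frac12,\ \frac{r-\ell}{r},\ 1-\frac1{\lceil (r-1)/\ell\rceil}\Big\}.
\]
Given $\mu>0$, let $\mu_\ell:=\mu$ if $\ell\ge3$ and $\ell\mid r$, and let $\mu_\ell:=0$ otherwise. A vertex is \emph{$M$-covered} if it lies in $M$ copies of $K_r$ that are otherwise disjoint. Our main result is the following.

\begin{theorem}\label{thm:main}
For $r>\ell\ge2$ and $\mu>0$ there is $C$ such that the following holds for all $n\in r\mathbb N$ and all integers $m\ge\log n$. If $G$ is an $n$-vertex graph with
\[
\alpha_\ell(G)\le m\quad\text{and}\quad\delta(G)\ge(\tau_\ell(r)+\mu_\ell)n+Cm
\]
in which every vertex is $Cm$-covered, then $G$ has a $K_r$-factor.
\end{theorem}

The covering hypothesis asks for only $O(m)$ cliques at each vertex. It may hold even though no vertex is $\Omega(n)$-covered, and in that situation the usual absorbers are not available.

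We now state the consequence for the threshold. Among $n$-vertex graphs with $\alpha_\ell\le m$, let $\RTT_\ell(n,K_r,m)$ be the largest minimum degree of a graph with no $K_r$-factor. Let $\COV_\ell(n,K_r,m)$ be the largest minimum degree of such a graph in which some vertex lies in no $K_r$, or $0$ if there is none. The Erd\H os--Rogers function $f_{\ell,s}(n)$ is the minimum of $\alpha_\ell$ over $K_s$-free $n$-vertex graphs. Let $R_{\ell,s}(m)$ be the largest order of a $K_s$-free graph with $\alpha_\ell\le m$. Thus $f_{\ell,\ell}(n)=n$ and $R_{\ell,\ell}(m)=m$.

\begin{theorem}\label{thm:threshold}
For $r>s\ge\ell\ge2$ and $\mu>0$ there is $C$ such that the following holds for large $n\in r\mathbb N$. Suppose that $m\ge rf_{\ell,s+1}(n)$, or that $s=r-1$ and $m\ge2\ell$. Write $\COV=\COV_\ell(n,K_r,m)$ and $M=\max\{R_{\ell,s}(m),\lceil\log n\rceil\}$. Then
\[
\max\{\tau_s(r)n,\COV\}-3\le\RTT_\ell(n,K_r,m)\le\max\{(\tau_s(r)+\mu_s)n,\COV\}+CM.
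\]
\end{theorem}

Take first $s=\ell$. Morris, Sahasrabudhe and Verstra\"ete~\cite{MSV} proved that $f_{\ell,\ell+1}(n)=\Theta(\sqrt{n\log n})$, so the theorem applies to all $m\ge C\sqrt{n\log n}$, with $M=m$. It contains Theorem~\ref{thm:HWY}. Indeed, for $m=o(n)$ we have $\COV\le n/(2-\varrho_\ell(r-1))+o(n)$ (see \cite[Proposition 4.5]{HHWY}), and $\tau_\ell(r)$ is at most the maximum in that theorem.

If $\ell\ge3$ divides $r$, then $\varrho_\ell(r-1)>1-\frac1{r/\ell-1}$ by \cite[Corollary 1.2]{LRSS}. In this case the cover construction of~\cite{CHKWY} gives $\COV\ge(\tau_\ell(r)+\mu)n$ for some $\mu=\mu(r,\ell)>0$, whenever $m/n$ is fixed and $n$ is large. Hence for \emph{all} $r>\ell\ge2$, every fixed $\alpha>0$ and large $n$,
\[
\RTT_\ell(n,K_r,\alpha n)=\max\{\tau_\ell(r)n,\COV_\ell(n,K_r,\alpha n)\}+O(\alpha n),
\]
where the implicit constant depends only on $r$.

For smaller $m$, choose the least admissible $s$. Taking disjoint copies of a $K_s$-free graph shows that $R_{\ell,s}(m)=o(n)$ whenever $m=o(f_{\ell,s}(n))$. So Theorem~\ref{thm:threshold} gives the asymptotic threshold for every $m\ge2\ell$ that is not within a constant factor of one of $f_{\ell,\ell}(n),\dots,f_{\ell,r-1}(n)$.

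Like $\varrho_\ell(r-1)$, the quantity $\COV$ is of Tur\'an type and is not known in general. It disappears in the next two results.

\begin{corollary}\label{cor:two}
For $r\ge3$ there is $C$ such that every graph $G$ on $n\in r\mathbb N$ vertices with
\[
\delta(G)\ge\max\Big\{\frac12,\frac{r-2}r\Big\}n+C\max\{\alpha(G),\log n\}
\]
has a $K_r$-factor. Moreover, if $r\ge\ell+2$, and either $\ell=2$ or $r\equiv2\pmod\ell$, then $\RTT_\ell(n,K_r,m)=\tau_\ell(r)n+\Theta(m)$ for $rf_{\ell,\ell+1}(n)\le m\le n/r$.
\end{corollary}

\begin{corollary}\label{cor:poly}
In Theorem~\ref{thm:threshold}, if $R_{\ell,s}(m)\le n^{1-\eps}$ for a fixed $\eps>0$, then $\RTT_\ell(n,K_r,m)=\tau_s(r)n+o(n)$. In particular:
\begin{enumerate}
\item[(i)] $\RTT_\ell(n,K_r,n^c)=\tau_\ell(r)n+o(n)$ for $\frac12<c<1$;
\item[(ii)] if $0<c<1$ and $1/c\notin\mathbb N$, then $\RTT_2(n,K_r,n^c)=\tau_s(r)n+o(n)$ with $s=\min\{\lceil1/c\rceil,r-1\}$.
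\end{enumerate}
\end{corollary}

\subsection{Sharpness of the minimum degree condition}

The three terms of $\tau_s(r)$ come from a divisibility barrier, a space barrier and a cover barrier. Small modifications of the known constructions show that an error term linear in $m$ is needed.

\begin{proposition}\label{prop:lower}
Under the hypotheses of Theorem~\ref{thm:threshold}, $\RTT_\ell(n,K_r,m)\ge\tau_s(r)n-3$. If $r\ge s+2$ and $m\le n/r$, then $\RTT_\ell(n,K_r,m)\ge\tau_s(r)n+m/r^2-3$.
\end{proposition}

\noindent\textbf{Notation.} We regard a vertex as a non-neighbour of itself. For a vertex set $P$, we write $d_P(v)$ and $\bar d_P(v)$ for the numbers of neighbours and non-neighbours of $v$ in $P$, and we put $\bar d(v)=n-d(v)$. For a vector $a$ we write $|a|=\sum_ia_i$. The notation $x\ll y$ means that $x>0$ is sufficiently small in terms of $y$. Constants in $O(\cdot)$ depend only on $r$.

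\section{Proof strategy and preliminaries}

We apply the regularity lemma only with constants that do not depend on $m/n$. A stability result makes this possible: unless $G$ has a sparse set of size about $\ell n/r$, an almost perfect tiling exists even slightly \emph{below} minimum degree $(1-\ell/r)n$. The slack lets us cover any small set, up to $O(m)$ vertices, by copies of $K_{r+1}$. We do this for a random set $Z$ in which every vertex of $G$ has many cliques. The last $O(m)$ vertices then borrow their cliques from $Z$, and each affected $K_{r+1}$ passes the loss on to an absorbing set. Sparse sets are handled by exact counting.

\subsection{The two main lemmas}

A vertex set in an $n$-vertex graph is \emph{$\gamma$-sparse} if it spans at most $\gamma n^2$ edges. With $\ell$ fixed, call the graph \emph{$(r,\gamma,\kappa)$-good} if $\bar d(v)\le(\ell/r+\kappa)n$ for every $v$ and no set of at least $(\ell/r-\gamma)n$ vertices is $\gamma$-sparse.

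\begin{lemma}[Almost perfect tiling]\label{lem:tiling}
Let $r>\ell\ge2$ and $\alpha\ll\eta\ll\kappa\ll\gamma,1/r$. Let $G$ be an $(r,\gamma,\kappa)$-good $n$-vertex graph with $\alpha_\ell(G)\le\alpha n$. Then all but $\eta n$ vertices can be covered
\begin{enumerate}
\item[(i)] by a $K_r$-tiling, and also
\item[(ii)] by at most $(1-\kappa)n/r$ disjoint cliques, each of order $r$ or $r+1$.
\end{enumerate}
\end{lemma}

\begin{lemma}[Absorbing lemma]\label{lem:abs}
Let $r>\ell\ge2$ and $1/C_0\ll\xi\ll\kappa\ll\gamma,1/r$. Let $G$ be an $(r,\gamma,\kappa^2)$-good $n$-vertex graph with $\alpha_\ell(G)\le m\le n/C_0$. Let $Z$ be a set of at most $\xi n$ vertices, and let $\mathcal N$ be a family of at most $n^2$ vertex sets. Then there are a set $A$ with $|A|\le\kappa^2n$ and $|A\cap Z|\le C_0$, and a family $\cF$ of $\lceil\xi n\rceil$ disjoint cliques of order $r$ or $r+1$ with union $F\subseteq A\setminus Z$, such that:
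\begin{enumerate}
\item[(i)] $|S\cap F|\ge\big((1+\kappa)r|S|/n-\kappa^{3/2}\big)|\cF|$ for every $S\in\mathcal N$;
\item[(ii)] if $D\subseteq F$, $C_0\le p\le\xi n$ and $p\equiv|A\setminus D|\pmod r$, then $A\setminus D$ can be partitioned into $p$ copies of $K_{r+1}$ and some copies of $K_r$;
\item[(iii)] if also $\bar d(v)\le\min\{\ell n/r,\,n/2-C_0m\}$ for every $v$, then $G[A\setminus D]$ has a $K_r$-factor whenever $D\subseteq F$ and $r$ divides $|A\setminus D|$.
\end{enumerate}
\end{lemma}

These lemmas are proved in Sections~\ref{sec:tiling} and~\ref{sec:abs}, and Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}. We often use the following averaging fact.

\begin{fact}\label{fact:avg}
Let $K$ and $P\neq\emptyset$ be vertex sets with $|K|\le h$, let $j\ge0$ be an integer, and let $0<\theta\le1$. If $\sum_{v\in K}d_P(v)\ge(j-1+\theta)|P|$, then some $j$ vertices of $K$ have at least $4^{-h}\theta|P|$ common neighbours in $P$.
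\end{fact}

Indeed, at least $\theta|P|/h$ vertices of $P$ have $j$ or more neighbours in $K$, and $K$ has at most $2^h$ subsets.

\subsection{From Theorem~\ref{thm:main} to the thresholds}

\begin{proposition}\label{prop:cover}
Let $G$ be an $n$-vertex graph with $\alpha_\ell(G)\le m$. If $\delta(G)>\max\{\COV_\ell(n,K_r,m),m+r\}+rM$, then every vertex is $M$-covered.
\end{proposition}

\begin{proof}
If $v$ is not $M$-covered, then deleting fewer than $rM$ vertices from $N(v)$ leaves a $K_{r-1}$-free set $N$. Put $R=V(G)\setminus(N\cup\{v\})$. Form $G'$ by deleting the edges between $v$ and $R$ and joining each vertex of $R$ to all other vertices except $v$. Then $v$ lies in no $K_r$ of $G'$, and $\delta(G')>\COV_\ell(n,K_r,m)$. Hence $G'$ has a $K_\ell$-free set $S$ of size $m+1$.

As $S$ contains a $K_\ell$ of $G$, we have $v\in S$ and $j:=|S\cap R|\in[1,\ell-1]$. The set $S\cap N$ has $m-j$ vertices and is $K_{\ell-j}$-free. The set $N\setminus S$ is $K_{r-1}$-free and has at least $r$ vertices, so it contains $j+1$ vertices that do not form a clique. Adding them to $S\cap N$ gives a $K_\ell$-free set of size $m+1$ in $G$, a contradiction.
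\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}]
The lower bound follows from Proposition~\ref{prop:lower} and the trivial inequality $\RTT\ge\COV$. If $\alpha_\ell(G)\le m$, then $\alpha_s(G)\le M$, and also $m\le M$. So the upper bound follows from Proposition~\ref{prop:cover} and Theorem~\ref{thm:main}, the latter applied with $(s,M)$ in place of $(\ell,m)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:two}]
Suppose that $\alpha_\ell(G)\le m$ and that $v$ lies in no $K_r$. Let $K$ be a largest clique in $N(v)$. For $S\subseteq K$ with $|S|<\ell$, the vertices of $N(v)$ whose non-neighbourhood in $K$ is $S$ span no $K_\ell$, since otherwise we could replace $S$ by this $K_\ell$. Counting non-edges between $K$ and $N(v)$ gives $\ell(\delta(G)-2^rm)\le(r-2)(n-\delta(G))$. Therefore
\[
\COV_\ell(n,K_r,m)\le\frac{r-2}{r+\ell-2}\,n+2^rm.
\]
If $\ell=2$ or $r\equiv2\pmod\ell$, then $\frac{r-2}{r+\ell-2}\le\tau_\ell(r)$ and $\mu_\ell=0$. Also $\tau_2(r)=\max\{\frac12,\frac{r-2}r\}$. Now apply Proposition~\ref{prop:cover}, Theorem~\ref{thm:main} and Proposition~\ref{prop:lower}.
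\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:poly}]
It suffices to show that $\COV\le\tau_s(r)n+o(n)$. Let $q=\lceil(r-1)/s\rceil$, and suppose that $\alpha_s(G)\le n^{1-\eps}$ and $\delta(G)\ge(\tau_s(r)+\mu)n$. If $q=1$, then every neighbourhood contains $K_s=K_{r-1}$. Otherwise each $G[N(v)]$ has minimum degree at least $(1-\frac1{q-1}+\mu)|N(v)|$. By the regularity lemma and Tur\'an's theorem, it contains $q$ disjoint sets of linear size that are pairwise sufficiently regular, with densities bounded away from $0$. When $\alpha_s(G)\le n^{1-\eps}$, such sets contain a $K_{qs}$ by \cite[Lemma 3.6]{HHWY}. As $qs\ge r-1$, the vertex $v$ lies in a $K_r$.

Part (i) now follows from~\cite{MSV}. Part (ii) follows from the Erd\H os--Szekeres bound $R_{2,s}(m)\le(m+1)^{s-1}$ and Brada\v c's theorem~\cite{Bra} that $f_{2,s+1}(n)=n^{1/s+o(1)}$.
\end{proof}

\section{Finding almost perfect tilings}\label{sec:tiling}

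We use the templates of Hou, Wang and Yin~\cite{HWY}. Their embedding step follows Balogh, Brada\v c and Lidick\'y~\cite{BBL}, and the underlying idea goes back to~\cite{EHSSS}. Lemma~\ref{lem:frac} is a stability version of \cite[Proposition 3.4]{HWY}, and the exchange argument in its part (ii) is theirs. In this section and the next, $\beta=\ell/r$.

\subsection{Templates}

Let $Q=(q_{ij})$ be a symmetric $k\times k$ matrix with entries in $[0,1]$ and all $q_{ii}=1$. For $a\in\mathbb Z_{\ge0}^k$ and $x\in[k]$, put $\lambda(a,x)=\sum_i\lfloor a_iq_{ix}\rfloor$, and define $a^x$ by
\[
a^x_x=\ell,\qquad a^x_i=a_i-\lfloor a_iq_{ix}\rfloor=\lceil a_i(1-q_{ix})\rceil\quad(i\ne x).
\]
Then $|a^x|=|a|+\ell-\lambda(a,x)$ and $\lambda(a,x)\le(Qa)_x$.

A \emph{template} is a vector $a\in\mathbb Z_{\ge0}^k$ with $a\le(\cdots(0^{x_1})^{x_2}\cdots)^{x_t}$ for some sequence $x_1,\dots,x_t$. It is a \emph{$p$-template} if $|a|=p$. The maps $b\mapsto\lceil b(1-q)\rceil$ are monotone and do not increase $b$. Hence $a^x$ is a template whenever $a$ is. Also, by keeping only the last occurrence of each index in the support of $a$, we may take $x_1,\dots,x_t$ to be an ordering of that support.

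\begin{lemma}\label{lem:frac}
Let $r>\ell\ge2$ and $\sigma\ll\gamma,1/r$. Suppose that every row of $Q$ has sum at most $(\beta+\sigma)k$. Suppose also that there is no $X\subseteq[k]$ with $|X|\ge(\beta-\gamma)k$ and $q_{xy}\ge1-\gamma$ for all $x,y\in X$. Then:
\begin{enumerate}
\item[(i)] every set of at least $(1-\sigma)k$ indices contains the support of an $(r+1)$-template;
\item[(ii)] every $\pi\in[0,1]^k$ with $|\pi|\ge(1-\sigma)k$ is a non-negative combination of $r$-templates.
\end{enumerate}
\end{lemma}

\begin{proof}
Given $U\subseteq[k]$, write $h_i=\sum_{x\in U}q_{ix}$. We first show that there is no set $U$ with $|U|\ge\beta k/2$ and non-empty family $\mathcal A$ of templates such that every $a\in\mathcal A$ satisfies:
\begin{enumerate}
\item[(a)] $\lambda(a,x)\ge\ell$ for all $x\in U$, and $a^x\in\mathcal A$ when equality holds;
\item[(b)] $\sum_{x\in U}((Qa)_x-\ell)=O(\sigma k)$;
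\item[(c)] $h_i\ge\beta k-O(\sigma k)$ for all $i\in U$ with $a_i>0$.
\end{enumerate}
Suppose otherwise, and put $\theta=\sigma^{1/3}$. Call $x\in U$ \emph{tight} for $a\in\mathcal A$ if $(Qa)_x\le\ell+\theta$. By (a) and (b), all but $\theta k$ elements of $U$ are tight for $a$. If $x$ is tight, then $\lambda(a,x)=\ell$ and each $a_iq_{ix}$ has fractional part at most $\theta$. Applying (a) once, we obtain $a\in\mathcal A$ and $i\in U$ with $a_i=\ell$.

At most $\theta k$ indices $x\in U$ satisfy $\theta<q_{ix}<1$. To see this, choose $b\in\mathcal A$ with $b_i$ positive and as small as possible. If such an $x$ were tight for $b$, then $1\le\lfloor b_iq_{ix}\rfloor<b_i$, and $b^x$ would contradict the choice of $b$.

It follows from (c) that the set $X$ of indices $x$ that are tight for $a$ and have $q_{ix}=1$ satisfies $|X|\ge h_i-3\theta k\ge(\beta-\gamma)k$. For $x\in X$ we have $a^x=a-\ell e_i+\ell e_x\in\mathcal A$, where $e_i$ is the $i$th unit vector. So for $x,y\in X$,
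\[
\ell\le(Qa^x)_y=(Qa)_y-\ell+\ell q_{xy}\le\theta+\ell q_{xy}.
\]
Thus $q_{xy}\ge1-\gamma$ on $X$, contrary to the hypothesis.

(i) Suppose that $|U|\ge(1-\sigma)k$ and that $U$ supports no $(r+1)$-template. Let $\mathcal A$ consist of the largest templates supported in $U$. Then (a) holds. For $a\in\mathcal A$,
\[
\ell|U|\le\sum_{x\in U}(Qa)_x=\sum_ia_ih_i\le|a|(\beta+\sigma)k\le\ell k+r\sigma k.
\]
This gives (b) and, as every $h_i\le(\beta+\sigma)k$, also (c). We have a contradiction.

(ii) Consider non-negative weights $f$ on $r$-templates with $z:=\pi-\sum_af(a)a\ge0$ and maximum total weight. By averaging optimal solutions, choose $f$ so that both its support and the support $U$ of $z$ are as large as possible. Suppose that $U\ne\emptyset$.

Let $f(a)>0$ and $x\in U$. If $\lambda(a,x)<\ell$, there is $b\le a$ with $b_x=0$ and $|b|=j:=r-\ell+1$ such that $b+\ell e_x$ is a template. The vector $(1-1/j)b+\ell e_x$ is an average of the $r$-templates $b-e_i+\ell e_x$. For small $\eps$ we can add weight $\eps$ of this average and remove weight $(1-1/j)\eps$ from $a$, contradicting optimality. So $\lambda(a,x)\ge\ell$. If equality holds, moving a little weight from $a$ to $a^x$ gives another optimal solution. Hence in this case $f(a^x)>0$, and every $i$ with $\lfloor a_iq_{ix}\rfloor\ge1$ lies in $U$.

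The total weight is $(|\pi|-|z|)/r$. So for $x\in U$,
\begin{equation}\label{eq:excess}
0\le\sum_af(a)\big((Qa)_x-\ell\big)\le2\sigma k+\beta|z|-(Qz)_x.
\end{equation}
By optimality, a largest template $b$ supported in $U$ has $|b|\le r-1$. It satisfies $(Qb)_x\ge\ell$ on $U$, so $\sum_ib_i(Qz)_i\ge\ell|z|$. Thus some $x\in U$ has $(Qz)_x\ge\ell|z|/(r-1)$, and \eqref{eq:excess} gives $|z|=O(\sigma k)$. Consequently the sum in \eqref{eq:excess} is $O(\sigma k)$ for every $x\in U$.

Fix $x\in U$. The templates with $(Qa)_x<\ell+1$ have total weight $k/r-O(\sigma k)$. Each has $\lambda(a,x)=\ell$, and hence $\sum_{i\in U}a_iq_{ix}\ge\ell$. As $\sum_af(a)a_i\le1$, we obtain $h_x\ge\beta k-O(\sigma k)$. In particular $|U|\ge\beta k/2$.

Summing \eqref{eq:excess} over $U$ shows that some $a^0$ with $f(a^0)>0$ satisfies (b). Let $\mathcal A$ consist of the templates of positive weight that agree with $a^0$ outside $U$. We have proved (a) and (c). Since $h_i=\beta k\pm O(\sigma k)$ on $U$, the sum $\sum_ia_ih_i$ varies by $O(\sigma k)$ over $\mathcal A$. So (b) holds too, a contradiction.
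\end{proof}

\subsection{Regularity}

A pair $(X,Y)$ of disjoint sets is \emph{$\eps$-regular} if its density differs by at most $\eps$ from that of every pair of subsets of proportions at least $\eps$. We use the degree form of the regularity lemma \cite[Theorem 1.10]{KSi}. Given $\eps,d>0$ and a large graph $G$, it provides a partition $V_0,V_1,\dots,V_k$ and a spanning subgraph $G'$ with the following properties. We have $1/\eps\le k\le k_0(\eps)$, $|V_0|\le\eps n$ and $|V_1|=\dots=|V_k|=:n_1$. Each vertex loses at most $(d+\eps)n$ edges in passing to $G'$. In $G'$, the clusters $V_1,\dots,V_k$ are independent and pairwise $\eps$-regular.

Let $d_{ij}$ be the density of $(V_i,V_j)$ in $G'$, with $d_{ii}=0$. The \emph{reduced matrix} $Q$ has entries $q_{ij}=\min\{1,1-d_{ij}+d\}$. If $\eps\ll d$ and $\bar d(v)\le bn$ for all $v$, then its row sums are at most $(b+3d)k$.

\begin{lemma}[cf.\ {\cite[Lemma 2.4]{HWY}}]\label{lem:embed}
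Let $\eps\ll\zeta,d,1/r$ and $\alpha_\ell(G)<\eps n_1$. Let $a$ be a template with $|a|\le r+1$, whose support is ordered as $x_1,\dots,x_t$. Let $P_i\subseteq V_i$ with $|P_i|\ge\zeta n_1$ for each $i$ in the support. Then $G$ has a clique with exactly $a_i$ vertices in each $P_i$. We may also require its vertices outside $P_{x_t}$ to have at least $c|P_{x_t}|$ common neighbours in $P_{x_t}$, where $c=(4^{-\ell}d/2)^r$.
\end{lemma}

\begin{proof}
We treat $x_1,\dots,x_t$ in order, shrinking the later sets as we go. When we reach $i$, all but $r\eps n_1$ vertices of $P_i$ are adjacent to at least a proportion $d_{ij}-\eps$ of each later set $P_j$. Choose a copy $L$ of $K_\ell$ among these vertices.

Now go through the later indices $j$ in order. Since $a_i\ge1$, we have $q_{ij}<1$, and so $d_{ij}-\eps\ge1-q_{ij}+d/2$. By Fact~\ref{fact:avg}, some $\lceil|L|(1-q_{ij})\rceil$ vertices of $L$ have at least $4^{-\ell}d|P_j|/2$ common neighbours in $P_j$. Replace $L$ by these vertices and $P_j$ by these common neighbours. By the definition of a template, at least $a_i$ vertices of $L$ survive, and we keep $a_i$ of them. Each set shrinks at most $r$ times.
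\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tiling}]
Choose $\alpha\ll\eps\ll\zeta,d\ll\eta$ and $\kappa\ll\sigma\ll\gamma$, and let $Q$ be the reduced matrix. Its row sums are at most $(\beta+\sigma)k$. If $|X|\ge(\beta-\gamma/4)k$ and $q_{xy}\ge1-\gamma/4$ on $X$, then $\bigcup_{x\in X}V_x$ is a $\gamma$-sparse set of at least $(\beta-\gamma)n$ vertices, which is impossible. So Lemma~\ref{lem:frac} applies with $\gamma/4$, and the all-ones vector $\mathbf 1$ is a non-negative combination of $r$-templates.

For (ii), use Lemma~\ref{lem:frac}(i) to find $\lfloor\sigma k/(r+1)\rfloor$ templates of size $r+1$ with disjoint supports. Give each of them weight $1/\ell$, and apply Lemma~\ref{lem:frac}(ii) to what remains of $\mathbf 1$. This yields
\begin{equation}\label{eq:mixed}
\mathbf 1=\sum_af(a)a,\qquad f\ge0,\qquad |a|\in\{r,r+1\},\qquad\sum_af(a)\le(1-\kappa)k/r.
\end{equation}
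In either case, use Lemma~\ref{lem:embed} to embed $\lfloor(1-\zeta)n_1f(a)\rfloor$ copies of each template $a$, all disjoint. Each cluster keeps at least $\zeta n_1$ unused vertices throughout, and at most $\eta n$ vertices remain at the end.
\end{proof}

\section{Building an absorbing set}\label{sec:abs}

\subsection{A clique across a balanced cut}

The next lemma removes the divisibility barrier at minimum degree $n/2+O(m)$. The cut may have only $O(mn)$ edges, so regularity cannot be used.

\begin{lemma}\label{lem:cross}
Let $1/C_1\ll\eta\ll1/\ell$. Suppose that $\alpha_\ell(G)\le m$ and $\delta(G)\ge n/2+C_1m$. If $V(G)=A\cup B$ is a partition with $(1-\eta)|A|\le|B|\le|A|$, then some $K_{2\ell+1}$ meets both $A$ and $B$.
\end{lemma}

\begin{proof}
Suppose not, and choose $1/C_1\ll\eps\ll\eta$. For $y\in B$, let $\bN(y)=B\setminus N(y)$ and $\nu(y)=1/d_A(y)$. As $|B|\le n/2$, we have $d_A(y)\ge|\bN(y)|+C_1m$. Hence $\nu(y)|\bN(y)|\le1$, and any $m$ vertices of $B$ have $\nu$-weight at most $1/C_1$.

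For $v\in A$ the set $B_v=N(v)\cap B$ is $K_{2\ell}$-free, and $\sum_{v\in A}\nu(B_v)=|B|$. For $x,y\in B$, put $u(x,y)=\nu(x)|N(x)\cap N(y)\cap A|$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:cs}
\sum_{x,y\in B}u(x,y)\nu(y)=\sum_{v\in A}\nu(B_v)^2\ge(1-\eta)|B|.
\end{equation}
We show that pairs with $u(x,y)<\eps$ contribute little to this sum. Call $(x,y)$ \emph{close} if $\nu(\bN(x)\cap\bN(y))\ge\eta/(4\ell)$.

Fix $v\in A$, and call $x\in B_v$ \emph{thin} if $\nu(\bN(x)\cap B_v)<\eta$. A maximal clique of thin vertices has fewer than $2\ell$ members, so the thin vertices have total weight at most $2\ell\eta$. Suppose that $x\in B_v$ is not thin. Then the vertices of $B_v$ that are not close to $x$ span no $K_\ell$. Indeed, such a clique would have common neighbours of weight at least $\eta/2$ in $\bN(x)\cap B_v$, giving a $K_{2\ell}$ in $B_v$. So the pairs in $B_v$ that are not close have $(\nu\times\nu)$-weight at most $(2\ell\eta+1/C_1)\nu(B_v)$. Summing over $v$, pairs that are not close contribute at most $3\ell\eta|B|$ to \eqref{eq:cs}.

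Close pairs with $u(x,y)<\eps$ contribute at most
\[
\eps\sum_{(x,y)\text{ close}}\nu(y)\le\frac{4\ell\eps}{\eta}\sum_{y\in B}\nu(y)\sum_{z\in\bN(y)}\nu(z)|\bN(z)|\le\frac{4\ell\eps}{\eta}|B|.
\]
Hence we can fix $x\in B$ such that, with $u(y)=u(x,y)$, $w(y)=u(y)\nu(y)$ and $B'=\{y:u(y)\ge\eps\}$, we have $w(B')\ge1-\frac1{4\ell}$.

Let $h=\lceil\ell/\eps\rceil$. We claim that some clique $K\subseteq B'$ with $|K|\le h$ has $u(K)\ge\ell-\frac12$. This is clear if $B'$ contains a $K_h$. Otherwise choose a clique $K\subseteq B'$ maximising $w(K)$. For each $S\subseteq K$, the vertices $y\in B'$ with $K\cap\bN(y)=S$ and $\ell w(y)>w(S)$ span no $K_\ell$, or we could replace $S$ by this $K_\ell$. Therefore
\[
\ell\big(w(B')-2^h/C_1\big)\le\sum_{y\in B'}w(K\cap\bN(y))\le\sum_{z\in K}w(z)|\bN(z)|\le u(K),
\]
which proves the claim.

By Fact~\ref{fact:avg} with $P=N(x)\cap A$, some $\ell$ vertices of $K$ have more than $m$ common neighbours in $A$. This gives a clique $K^*$ with $\ell$ vertices on each side. Its degrees sum to at least $\ell n+2\ell C_1m$, so at least $2C_1m$ vertices have more than $\ell$ neighbours in $K^*$. Thus some $\ell+1$ vertices of $K^*$ have a $K_\ell$ in their common neighbourhood. These $\ell+1$ vertices meet both sides, a contradiction.
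\end{proof}

\subsection{Links and ports}

For the rest of this section, assume the hypotheses of Lemma~\ref{lem:abs}. Choose $\xi\ll\eps\ll\zeta\ll d\ll\kappa$, apply the regularity lemma, and let $c$ be as in Lemma~\ref{lem:embed}. Put $T=\lceil10r\kappa^{-2}\rceil$ and $J=1000r^2T$.

Let $\cT$ be the family given by Lemma~\ref{lem:tiling}(ii), missing at most $\kappa^2n$ vertices. If $|W|\le\kappa^2n$, then each vertex has at least $(1-\beta-O(\kappa^2))n$ neighbours in the cliques of $\cT$ that avoid $W$. On average this is at least $r-\ell+\kappa/2$ neighbours per clique. By Fact~\ref{fact:avg}, for every non-empty set $P$,
\begin{equation}\label{eq:hub}
\text{some $K_{r-\ell+1}$ avoiding $W$ has at least $4^{-r-2}\kappa|P|$ common neighbours in $P$.}
\end{equation}

Let $\Gamma$ be the graph on $[k]$ in which two indices are adjacent if the support of some $(r+1)$-template contains both. The same averaging, applied to \eqref{eq:mixed}, shows the following. For each index $x$ and any $\kappa^2k$ indices, there is a template $a$ avoiding these indices with $|a|-(Qa)_x>r-\ell$. Then $a^x$ dominates an $(r+1)$-template that has entry $\ell$ at $x$ and in whose ordering $x$ is last. So $\delta(\Gamma)\ge\kappa^2k$. Hence $\Gamma$ has at most $\kappa^{-2}$ components, each of diameter at most $3\kappa^{-2}$. We call these components \emph{types}, and the type of $V_i$ is the component of $i$.

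As in the reachability method of Lo and Markstr\"om~\cite{LM}, a \emph{link} between $u$ and $v$ is a set $S$ avoiding both such that $S\cup\{u\}$ and $S\cup\{v\}$ have $K_r$-factors. Any two vertices of a $K_{r+1}$ are linked by the others. Links can be composed: if $S$ links $u,v$, $S'$ links $v,w$, and everything is disjoint, then $S\cup\{v\}\cup S'$ links $u,w$.

\begin{claim}\label{cl:chain}
Let $V_i,V_j$ have the same type, and let $P\subseteq V_i$ and $P'\subseteq V_j$ be disjoint sets of size $\lceil\zeta n_1\rceil$. Let $W$ be disjoint from both, with $|W|\le n_1/2$. Then some vertex of $P$ and some vertex of $P'$ have a link of size at most $T$ avoiding $W$.
\end{claim}

\begin{proof}
Take a walk $i=i_0,\dots,i_s=j$ in $\Gamma$ with $1\le s\le3\kappa^{-2}$, and put $R_0=P$. For $h=1,\dots,s$, use Lemma~\ref{lem:embed} to embed $\lfloor|R_{h-1}|/2\ell\rfloor$ disjoint copies of an $(r+1)$-template whose support contains $i_{h-1}$ and $i_h$. Take their vertices in $V_{i_{h-1}}$ from $R_{h-1}$, and if $h=s$, take their vertices in $V_j$ from $P'$. Take all their other vertices outside $W\cup P\cup P'$ and outside the earlier cliques. Let $R_h$ consist of one vertex of $V_{i_h}$ from each new clique. The sets to which the lemma is applied have size at least $\zeta(4\ell)^{-s}n_1$, so this is possible.

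Tracing back from a clique of the last round, we get $s$ cliques leading from $P'$ to $P$. Consecutive ones share exactly one vertex, and the others are disjoint. Composing the corresponding links proves the claim.
\end{proof}

A \emph{port} at $v$ consists of an $(r-\ell+1)$-clique $H\not\ni v$ with at least $cn_1$ common neighbours in a specified cluster, together with a link $S$ between $v$ and a vertex of $H$, where $S\cap H=\emptyset$ and $|S|\le T+r$. The port has the type of that cluster, and it is \emph{short} if $|S|\le T$. Call $v\notin W$ \emph{rich of type $I$ outside $W$} if, for every set $W'\not\ni v$ of at most $J$ vertices, $v$ has a short port of type $I$ avoiding $W\cup W'$.

We use the following consequence of Tur\'an's theorem. If each vertex $v$ of a set is assigned a set $W_v\not\ni v$ of size at most $j$, then some subset $P$ of proportion at least $1/(2j+1)$ is disjoint from $\bigcup_{v\in P}W_v$.

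\begin{claim}\label{cl:ports}
Let $|W|\le\zeta n_1$.
\begin{enumerate}
\item[(a)] Let $v,v'$ have ports of the same type, with the two vertices and the two ports all disjoint and contained in $W$. Then $v,v'$ have a link of size at most $4T$ consisting of these ports and vertices outside $W$.
\item[(b)] In each cluster, all but $10J\zeta n_1$ vertices are rich outside $W$, of the type of the cluster.
\end{enumerate}
\end{claim}

\begin{proof}
(a) Let $H,H'$ be the cliques of the ports. In the common neighbourhood of each, inside its specified cluster, choose $\lceil\zeta n_1\rceil$ copies of $K_\ell$, all disjoint and avoiding $W$. Let $P$ and $P'$ consist of one vertex from each copy, and add the other vertices of the copies to $W$. Claim~\ref{cl:chain} links some $x\in P$ to some $x'\in P'$. The copies containing $x$ and $x'$ extend $H$ and $H'$ to copies of $K_{r+1}$. Composing the five links gives the result.

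(b) Suppose that this fails in $V_i$. Each offending vertex $v\notin W$ has a set $W_v$ of size at most $J$ witnessing the failure. Choose a set $P$ of $\lceil\zeta n_1\rceil$ such vertices that is disjoint from $W^*=W\cup\bigcup_{v\in P}W_v$.

Take an $(r+1)$-template with entry $\ell$ at $i$ and with $i$ last, and let $j\ne i$ be in its support. Lemma~\ref{lem:embed} gives $\lceil\zeta n_1\rceil$ disjoint $(r-\ell+1)$-cliques avoiding $W^*\cup P$, each meeting $V_j$ and having at least $cn_1$ common neighbours in $V_i$. Let $P'$ consist of one vertex of $V_j$ from each. Apply Claim~\ref{cl:chain}, avoiding $W^*$ and the other vertices of these cliques. We obtain a short port of the required type at some $v\in P$ that avoids $W^*$, a contradiction.
\end{proof}

The first part of the next proof adapts the double count in \cite[Proposition 4.2]{HWY}.

\begin{claim}\label{cl:bridge}
Under the hypothesis of Lemma~\ref{lem:abs}(iii), either there is one type, or there are two types $I_1,I_2$ and the following holds. There are $r$ disjoint copies of $K_{r+1}$, the $j$th of which contains distinct vertices $a_j,b_j$, such that $a_j$ has $100$ ports of type $I_1$ and $b_j$ has $100$ ports of type $I_2$. All these ports are disjoint from each other and from the cliques.
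\end{claim}

\begin{proof}
Suppose that there are at least two types, and let $I$ be a smallest one. Let $b$ be a largest template supported in $I$, so that $p:=|b|\ge r+1$. For $x\in I$ we have $(Qb)_x\ge\ell$. For $x\notin I$, the entries of $b^x$ other than that at $x$ sum to at most $r-\ell$, so $(Qb)_x\ge p-r+\ell$. With $\beta'=\min\{\beta,\frac12\}$, this gives
\[
\ell k+(p-r)(k-|I|)\le p(\beta'+3d)k\le\ell k+(p-r)\beta'k+3dpk.
\]
Hence $k/2\le k-|I|\le(\beta'+O(d))k$. It follows that $r\le2\ell$, and that there are exactly two types, each of size $(\frac12\pm O(d))k$.

Say that a vertex $v$ \emph{has type} $I_h$ if, for every set of at most $J$ other vertices, $v$ has a port of type $I_h$ avoiding that set. We show that all but $\sqrt{C_0}\,m$ vertices have a type. A vertex $v$ with no type has a set $W_v\not\ni v$ of size at most $2J$ meeting all its ports. If there are too many such vertices, choose a set $P$ of $\lceil\sqrt{C_0}\,m/5J\rceil$ of them that is disjoint from $W=\bigcup_{v\in P}W_v$.

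By Claim~\ref{cl:ports}(b) and \eqref{eq:hub}, there is an $(r-\ell+1)$-clique $H$, all of whose vertices are rich outside $W\cup P$, with more than $m$ common neighbours in $P$. These neighbours contain a copy $L$ of $K_\ell$. Take $v\in L$ and $w\in H$, and take a short port at $w$ avoiding $W\cup P\cup H$. Composing it with the link in $H\cup L$ gives a port at $v$ avoiding $W_v$, a contradiction.

Delete the vertices with no type. Assign each remaining vertex one of its types, using the type of its cluster whenever possible. By Claim~\ref{cl:ports}(b), both classes have size $(\frac12\pm\kappa)n$. Applying Lemma~\ref{lem:cross} $r$ times gives $r$ disjoint copies of $K_{r+1}$ meeting both classes, since $r\le2\ell$. The ports can now be chosen greedily.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:abs}}

We combine links by means of Montgomery's robustly matchable graph, as Nenadov and Pehova do in~\cite{NP}.

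\begin{lemma}[\cite{Mon}]\label{lem:mont}
For large $g$ there is a bipartite graph of maximum degree at most $100$ with classes $\mathsf X$ and $\mathsf Y\cup\mathsf Z$, where $|\mathsf X|=3g$ and $|\mathsf Y|=|\mathsf Z|=2g$, such that $\mathsf X$ has a perfect matching to $\mathsf Y\cup\mathsf Z'$ for every $\mathsf Z'\subseteq\mathsf Z$ of size $g$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:abs}]
If the hypothesis of (iii) holds and there are two types, first set aside the cliques and ports of Claim~\ref{cl:bridge}. We call these cliques \emph{bridges}. They and their ports are the only objects that may meet $Z$. Throughout, $W$ denotes $Z$ together with everything chosen so far. As $\xi\ll\eps$, we always have $|W|\le\zeta n_1$. To \emph{equip} a vertex is to reserve $100$ ports of one type at it, disjoint from each other and from everything else. The vertices of a clique of order at most $r+1$ can all be equipped if they are rich outside $W$.

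Choose the cliques of $\cF$ one at a time. Each is chosen uniformly at random from the cliques of $\cT$ whose vertices are all rich outside $W$, and its vertices are then equipped. By Claim~\ref{cl:ports}(b), at most $\kappa^2n$ cliques are excluded at any step. So, conditioned on the past, the next clique contains on average at least $(1+\kappa)r|S|/n-O(\kappa^2)$ vertices of a given set $S$. By Azuma's inequality and a union bound, we can fix an outcome satisfying (i).

Call a clique \emph{pure of type $I$} if all its vertices are equipped with ports of type $I$. By Claim~\ref{cl:ports}(b) and Lemma~\ref{lem:embed}, we can always find a further pure clique of any type and any order up to $r+1$.

Put $g=10r^2\lceil\xi n\rceil$. For each type $I$, form a set $\mathsf Z_I$ of $2g$ vertices equipped with type $I$. It consists of the vertices of that type in $F$, the vertices $a_j$ or $b_j$ of that type, $\lceil\xi n\rceil$ pure copies of $K_{r+1}$, $g/r$ pure copies of $K_r$, and further vertices to make up the number. Take the graph of Lemma~\ref{lem:mont} with $\mathsf Z=\mathsf Z_I$. Represent the elements of $\mathsf Y$ by new vertices and those of $\mathsf X$ by new $(r-1)$-sets, all equipped with type $I$.

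Each edge of this graph corresponds to an $r$-set. For each edge, choose a new pure $K_r$ of type $I$. Use Claim~\ref{cl:ports}(a) to link its vertices one-to-one to those of the $r$-set, using each port at most once. The pure clique and its $r$ links together have a $K_r$-factor, both with and without the $r$-set.

Let $A_I$ consist of the vertices representing $\mathsf X\cup\mathsf Y\cup\mathsf Z_I$ together with these cliques and links. By Lemma~\ref{lem:mont}, $A_I\setminus D'$ has a $K_r$-factor for every $D'\subseteq\mathsf Z_I$ of size $g$. In particular, $r$ divides $|A_I|$. Let $A$ be the union of the sets $A_I$ and the bridges. Then $r$ divides $|A|$, and $|A|\le\kappa^2n$.

Now let $D\subseteq F$ and $D_I=D\cap\mathsf Z_I$. For (ii), choose integers $p_I\ge0$ with $p_I\equiv-|D_I|\pmod r$ and $\sum_Ip_I=p$. This is possible because $p\equiv-|D|\pmod r$ and $p\ge r\kappa^{-2}$. Use $p_I$ of the pure copies of $K_{r+1}$ in $\mathsf Z_I$, and use each bridge without its vertex $b_j$.

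For (iii), use no copy of $K_{r+1}$. If there are two types, use each bridge without one of $a_j,b_j$, so that the number of vertices $a_j$ used is congruent to $-|D_{I_1}|$ modulo $r$.

In both cases, the number of vertices of each $\mathsf Z_I$ that are used or lie in $D$ is a multiple of $r$ and is at most $g$. Use pure copies of $K_r$ to raise it to exactly $g$. The rest of $A_I$ then has a $K_r$-factor.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

\subsection{Splitting off the sparse sets}

From now on $k=n/r$, so that $\bar d(v)\le\ell k-Cm$ for every $v$. In particular $m\le n/C$. Choose $1/C\ll\gamma_0\ll\gamma_1\ll\dots\ll\gamma_r\ll\mu,1/r$, with $C$ an even integer. Let $t\ge0$ be maximal such that $G$ has $t$ disjoint $\gamma_t$-sparse sets $X_1^0,\dots,X_t^0$ of size $\ell k$. Let $Y^0$ be the set of remaining vertices. Put $r'=r-t\ell$ and $\gamma=\gamma_{t+1}$. Then $|Y^0|=r'k$, and $Y^0$ contains no $\gamma$-sparse set of size $\ell k$. Choose
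\[
\gamma_t\ll\eps\ll\rho'\ll\rho\ll1/C_0\ll\xi\ll\kappa\ll\gamma.
\]

If $t\ge1$, then some vertex has $\bar d(v)\ge\ell k-2r\gamma_tn$. This forces $Cm\le\eps n$, $\mu_\ell=0$ and $\tau_\ell(r)=1-\ell/r$. The last equality implies that $r\ge2\ell$ and $r\equiv0,1\pmod\ell$. Whether or not $t\ge1$, one of two cases therefore holds:
\[
\text{(A)}\quad r'>\ell\ \text{ or }\ r'=1;\qquad\qquad\text{(B)}\quad\ell=2,\ \ t\ge1\ \text{ and }\ r'\in\{0,2\}.
\]

A vertex of $X_i^0$ has at most as many non-neighbours outside $X_i^0$ as neighbours inside it. Call it \emph{typical} if it has at most $\eps n$ neighbours in $X_i^0$. Call a vertex of $Y^0$ \emph{typical} if it has at most $\eps n$ non-neighbours outside $Y^0$. All but $\eps n$ vertices are typical.

Let $X_i$ be the set of vertices with at most $\rho n$ neighbours in $X_i^0$. Such a vertex has at most $\rho n$ non-neighbours outside $X_i^0$. So the sets $X_i$ are disjoint, and the typical vertices in $X_i$ are exactly those of $X_i^0$. Let $Y$ be the set of typical vertices of $Y^0$. In case (B) with $r'=2$, add to $Y$ the vertices outside $\bigcup_iX_i$ that have at most $\rho n$ neighbours in $Y^0$, and write $X_{t+1}=Y$ and $X_{t+1}^0=Y^0$. We call the sets $X_i$, and $Y$ if $r'>0$, the \emph{parts}. Let $E$ be the set of vertices in no part. Then:
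\begin{itemize}
\item $|E|\le\eps n$, and each vertex of $E$ has more than $\rho n$ neighbours in every $X_i^0$;
\item each vertex of a part has at most $2\rho n$ non-neighbours outside that part, and at most $2\eps n$ if it is typical;
\item $e_i:=|X_i|-\ell k$ satisfies $|e_i|\le\eps n$, and for $x\in X_i$,
\begin{equation}\label{eq:deg}
d_{X_i}(x)\ge e_i+Cm+\bar d_{V(G)\setminus X_i}(x).
\end{equation}
\end{itemize}

Choose disjoint random sets $Z_1,\dots,Z_{r-1}$ by putting each vertex independently into each $Z_j$ with probability $\eps/r$. Let $Z$ be their union. Since $m\ge\log n$, Chernoff's inequality lets us fix an outcome with $|Z|\le\eps n$ and the following properties.
\begin{enumerate}
\item[(Z1)] Every neighbourhood contains at least $\sqrt C\,m$ disjoint copies of $K_{r-1}$ that have one vertex in each $Z_j$.
\item[(Z2)] If $d_{X_i}(v)\ge\sqrt C\,m$, then the proportion of $N(v)\cap X_i$ lying in $Z$ is between $\eps/2$ and $1/2$.
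\end{enumerate}

Next we reserve $p_i:=\max\{0,e_i+Cm/2\}$ disjoint copies of $K_{\ell+1}$ in each $X_i\setminus Z$. To see that this is possible, let $i\le t$ and $p_i>0$. By \eqref{eq:deg} and (Z2), the graph $G[X_i\setminus Z]$ has minimum degree at least $\delta_i:=(e_i+Cm)/2\ge\max\{p_i/2,Cm/4\}$. Its maximum degree is at most $2\rho n$. So for any set $W$ of at most $(\ell+1)p_i$ of its vertices, some other vertex has at most $\delta_i/2$ neighbours in $W$. That vertex has more than $m$ neighbours outside $W$, and hence lies in a new $K_{\ell+1}$. For $i=t+1$, the set $Y^0$ is not $\gamma$-sparse, so a vertex with more than $m$ neighbours remains after any $O(\eps n)$ deletions.

When $t\ge1$ we shall finish with the following fact. The \emph{standard order} is $\ell$ in each $X_i$ and $r'$ in $Y$.

\begin{fact}\label{fact:finish}
Suppose that a $K_r$-tiling covers $E$, and that the rest of each part is partitioned into $k'\ge k/2$ cliques. Suppose that all these cliques have standard order, apart from those in $O(\eps n)$ disjoint \emph{couples}. A couple consists of two cliques in different parts that are complete to each other, one of order one above standard and one of order one below (possibly empty). Then $G$ has a $K_r$-factor.
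\end{fact}

\begin{proof}
A set of at most $r$ vertices from the parts fails to be complete to at most $2r\rho n$ of the cliques in any part that it avoids. So we can greedily extend each couple to a $K_r$ by standard cliques from the other parts. Equally many standard cliques then remain in each part. We combine them one part at a time by Hall's theorem.
\end{proof}

\subsection{Case (A)}

Suppose first that $r'>\ell$. Then $G[Y]$ is $(r',\gamma/4,\kappa^2)$-good. Indeed, $\bar d_Y(v)\le\ell k$, and a sparse set violating goodness would extend to a $\gamma$-sparse set of size $\ell k$ in $Y^0$. Apply Lemma~\ref{lem:abs} to $G[Y]$ with $r'$ and $Z\cap Y$, taking $\mathcal N$ to consist of $Y$ and all the sets $N(z)\cap Y$ with $z\in V(G)$. We obtain $A$, $\cF$ and $F$. By property (i) with $S=Y$, at least $\kappa|\cF|$ cliques of $\cF$ have order $r'+1$. The graph $G[Y\setminus(A\cup Z)]$ is $(r',\gamma/8,\kappa)$-good, so by Lemma~\ref{lem:tiling} it has a $K_{r'}$-tiling missing at most $\eps n$ vertices.

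If $r'=1$, let $\cF$ consist of $2\lceil\xi n\rceil$ disjoint edges in $Y\setminus Z$, and let $A=F$ be their union. Then property (ii) of Lemma~\ref{lem:abs} holds for $|D|\le\xi n$, and we tile $Y\setminus(A\cup Z)$ by single vertices.

\begin{claim}\label{cl:unit}
Let $P\subseteq(Y\cup E)\setminus A$ with $|P|\ge C_0m$, and let $|W|\le\sqrt\eps\,n$. Then there are a copy $K$ of $K_r$ and a vertex $w\in F\setminus(K\cup W)$ with the following properties. The clique $K$ meets $P$, has $\ell$ vertices in each $X_i$, and has its other vertices in $P\cup F$. The set $K\setminus P$ avoids $W$. Finally, $(K\setminus\{v\})\cup\{w\}$ is a clique for every $v\in K\cap P$.
\end{claim}

\begin{proof}
It suffices to find a set $S\subseteq P\cup(F\setminus W)$ of size $r'+1$ that meets both $P$ and $F$, is a clique unless $r'=1$, and is such that $S\cap P$ has at least $\rho n$ common neighbours in each $X_i^0$. We can then greedily choose a $K_\ell$ of typical vertices outside $W$ in each $X_i^0$, complete to $S$ and to each other, and take any $w\in S\cap F$. For $r'=1$, any vertex of $P$ and any vertex of $F\setminus W$ will do. So let $r'>\ell$.

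Choose $u$ and $P'\subseteq P$ with $|P'|\ge\kappa^2|P|/2$ such that $u\le d_Y(z)/|Y|\le u+\kappa^2$ for all $z\in P'$. As $\bar d_Y(z)\le\ell k$, we have $r'u\ge1/2$. By Lemma~\ref{lem:abs}(i), each $z\in P'$ has at least $(r'u+\kappa/4)|\cF|$ neighbours in the cliques of $\cF$ that avoid $W$. Put $j=\lfloor r'u+\kappa/8\rfloor+1$. By averaging and Fact~\ref{fact:avg}, there is a $j$-clique $H\subseteq F\setminus W$ with more than $m$ common neighbours in $P'$. These contain a copy $L$ of $K_\ell$.

If $j\ge r'$, let $S$ consist of $r'$ vertices of $H$ and one vertex of $L$. Otherwise, let $s_i$ be the average number of non-neighbours in $L$ of a vertex of $X_i^0$. Each $z\in L$ has at most $\ell k-(1-u-\kappa^2)|Y|$ non-neighbours outside $Y$. Hence
\[
\sum_is_i\le\ell-r'(1-u)+O(\kappa^2).
\]
By Fact~\ref{fact:avg}, for each $i$ we can delete at most $s_i+\kappa^2$ vertices of $L$ so that the rest have at least $\rho n$ common neighbours in $X_i^0$. At least $r'(1-u)-O(\kappa^2)>r'-j$ vertices survive all the deletions. Let $S$ consist of $H$ and $r'+1-j$ of these vertices.
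\end{proof}

We call $(K,w)$ a \emph{unit}. Let $Z_0$ consist of $E\setminus Z$ and the vertices of $Y\setminus(A\cup Z)$ missed by the $K_{r'}$-tiling. For each $j=0,\dots,r-1$, apply Claim~\ref{cl:unit} repeatedly to the uncovered part of $(Z_j\cap(Y\cup E))\setminus A$, until fewer than $C_0m$ of its vertices remain. Here $W$ consists of $Z$, the reserved cliques and the earlier units, so $|W|=O(\eps n)$.

Next, in each $X_i$, cover all but $rm$ of the unused vertices by disjoint copies of $K_\ell$, each lying in a single $Z_j$ or outside $Z$. We call these copies \emph{blocks}.

Let $\Lambda$ be the set of vertices outside $A$ that are still uncovered, so $|\Lambda|\le2rC_0m$. Each vertex of $Z\setminus(\Lambda\cup A)$ lies in a unit or a block. Each unit or block meets $Z$ in at most $\ell$ vertices, all in one $Z_j$. For each $v\in\Lambda$ in turn, use (Z1) to cover $v$ by a $K_r$ whose other vertices lie one in each $Z_j$. Choose these vertices to avoid $\Lambda\cup A$ and all units and blocks met earlier. Only $O(C_0m)$ vertices of $Z$ are forbidden, so this is possible.

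Each unit or block has now lost at most one vertex. If a unit $(K,w)$ has lost a vertex, replace that vertex by $w$. Otherwise return $w$ to $F$. Every unit has become a copy of $K_r$.

If $t=0$, the uncovered vertices form a set $A\setminus D$ with $D\subseteq F$, of size divisible by $r$. Lemma~\ref{lem:abs}(iii) completes the factor.

Let $t\ge1$, and suppose that $k-k'$ copies of $K_r$ have been formed. The rest of $X_i$ has $\ell k'+e_i'$ vertices, where $e_i'=e_i\pm O(C_0m)$, because only the cliques covering $\Lambda$ can meet $X_i$ in other than $\ell$ vertices. It is partitioned into $p_i$ cliques of order $\ell+1$, $q_i=O(C_0m)$ cliques of order $\ell-1$, and intact blocks. Write the total number of these cliques as $k'-g_i$. Then
\[
\ell g_i=p_i-q_i-e_i',\qquad\text{and so}\qquad C_0\le\ell g_i\le3\eps n.
\]

Greedily couple each clique of order $\ell\pm1$ with a clique of order $r'\mp1$ in $F$ that is complete to it. This is possible since $\rho\ll\kappa\xi$. Put $p=\ell\sum_ig_i$. The number of vertices of $Y$ that lie neither in a copy of $K_r$ nor in a couple is
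\[
r'k'-\sum_ie_i'-\sum_i\big(p_i(r'-1)+q_i(r'+1)\big)=r'\Big(k'-\sum_i(p_i+q_i)\Big)+p.
\]
By Lemma~\ref{lem:abs}(ii), these vertices can be partitioned into $p$ copies of $K_{r'+1}$ and some copies of $K_{r'}$. Counting those in couples, $Y$ now has exactly $k'$ cliques.

Split the $p$ copies of $K_{r'+1}$ into groups of $\ell$, and assign $g_i$ groups to $X_i$. For each such group in turn, take $m+1$ intact blocks of $X_i$ that are complete to the whole group, and pick one vertex from each. These vertices contain a $K_\ell$, which becomes a new block. Couple the $\ell$ blocks that have lost a vertex with the $\ell$ cliques of the group. At the end each $X_i$ has $k'$ cliques, and Fact~\ref{fact:finish} applies.

\subsection{Case (B)}

Here $\ell=2$, the parts are $X_1,\dots,X_h$ with $h=r/2\ge2$, and $|E|=-\sum_ie_i$.

For each $y\in E$, greedily choose a \emph{bundle}: one edge of typical vertices in each part, such that these edges together with $y$ form a $K_{r+1}$. Take the bundles disjoint from each other, from $Z$ and from the reserved triangles. In each $X_i$, add to the reserved triangles a maximal family of further disjoint triangles, each avoiding the bundles and having at least two vertices in $Z$. Let $p_i^*\ge p_i$ be the total number of triangles chosen in $X_i$. A \emph{supply} is one of these triangles, or a vertex of $E$ with its bundle. The supplies are disjoint, and there are $O(\eps n)$ of them. Call the other vertices \emph{free}. Take a maximal matching on the free vertices of each part, and call its edges \emph{original}.

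A supply \emph{serves} a free vertex $x\in X_i$ in the following three situations, and can then be \emph{used} on $x$.
\begin{itemize}
\item It is a triangle in another part, complete to $x$. Using it creates a couple.
\item It is a triangle in $X_i$ containing a neighbour of $x$. Using it creates two edges in $X_i$.
\item It is a vertex $y\in E$ with its bundle, and $x$ is adjacent to $y$ and to the bundle outside $X_i$. Using it creates a $K_r$ and releases the bundle edge in $X_i$.
\end{itemize}
Every supply serves at least $\rho n/2$ vertices in each part, except that a triangle need not do so in its own part.

Suppose that two supplies serve at least $\rho'n$ common vertices of $X_i$. Then we can \emph{spend} them on $X_i$ as follows. Take $m+1$ original edges $uv$ with $u$ served by both. Two of them, $uv$ and $u'v'$, have $v$ adjacent to $v'$. Use the supplies on $u$ and $u'$, and match $v$ with $v'$. Two triangles of $X_i$ joined by an edge can also be spent on $X_i$, by splitting them into three edges.

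We now pair up most of the supplies so that each pair can be spent on any part. In each $X_i$, all but $m$ triangles can be paired so that the two in each pair are joined by an edge. For $y\in E$, the product over all parts of the sets served by $y$ has density at least $(\rho/2)^h$. Among any $\lceil2/\theta\rceil$ sets of density at least $\theta$, two intersect in density at least $\theta^2/8$. So all but $1/(2\rho')$ vertices of $E$ can be paired so that each pair serves at least $\rho'n$ common vertices in every part.

A \emph{token} is an unmatched free vertex or an unpaired supply. There are at most $m/\rho'$ tokens. Their number is even, since $n$ is even and each supply has an odd number of vertices. Two moves turn one token into another. First, we may use a supply from an intact pair on a vertex token, and the other supply of the pair becomes a token. Second, we may use a supply token on one end of an original edge, and the other end becomes a token.

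\begin{claim}\label{cl:tokens}
All tokens can be eliminated while breaking only $O(m/\rho')$ pairs and original edges.
\end{claim}

\begin{proof}
We show that any two tokens can be eliminated in $O(1)$ steps. Put $M=\eps Cm/30$. This is much larger than the total number of steps, so among any $M/2$ supplies, most always lie in intact pairs. Call a free vertex $x\in X_i$ \emph{high} if $d_{X_i}(x)\ge Cm/4$, and \emph{low} otherwise.

A high vertex of $X_i$ has at least $\eps Cm/8$ neighbours in $Z\cap X_i$, by (Z2). At most $m$ of them are free, by the maximality of the family of triangles. So it is served by at least $M$ triangles of $X_i$.

A low vertex of $X_i$ has at most $-e_i-3Cm/4$ non-neighbours outside $X_i$, by \eqref{eq:deg}. There are at least $|E|+\sum_{j\ne i}e_j=-e_i$ supplies other than triangles of $X_i$, so at least $M$ of them serve it. In the same way, low vertices $x\in X_i$ and $x'\in X_j$ with $i\ne j$ are both served by at least $M$ supplies that are not triangles of $X_i$ or $X_j$. Among these, choose two from different intact pairs whose partners serve at least $\rho'n$ common vertices of $X_i$. Use them on $x$ and $x'$, and spend the partners. Thus
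\begin{equation}\label{eq:low}
\text{two low vertex tokens in different parts can be eliminated.}
\end{equation}

Call a part \emph{heavy} if it has at least $k/100$ high vertices. A heavy part contains at least $M$ triangles. Call a free vertex $v\in X_i$ \emph{generic} if it is served by at least half of the triangles of every other heavy part, and if, in addition, $v$ is low or $X_i$ is heavy. All but $k/50$ free vertices of each part are generic.

Each supply serves at least $0.9k$ vertices of some part. For $y\in E$ this holds because $\bar d(y)\le2k$ and $h\ge2$. So a supply token can be turned into a generic vertex token. Every vertex token can first be turned into a supply token. We may therefore assume that both of our tokens are generic vertices.

Suppose that no part is heavy. Then both tokens are low. If they lie in different parts, apply \eqref{eq:low}. If not, break an original edge with two generic ends in another part, and apply \eqref{eq:low} twice.

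Suppose now that $X_1$, say, is heavy. We turn each token $x$ into a triangle of $X_1$. One move suffices if $x\notin X_1$ or if $x$ is high. So let $x\in X_1$ be low. If $X_2$ is not heavy, break an original edge $x'x''$ of $X_2$ with generic ends, eliminate $x$ and $x'$ by \eqref{eq:low}, and continue with $x''$. If $X_2$ is heavy, turn $x$ into a triangle of $X_2$. This triangle serves all but $6\rho n$ free vertices of $X_1$, so it can be turned into a high vertex of $X_1$, and then into a triangle of $X_1$. Finally, two triangles of $X_1$ can be spent on $X_2$.
\end{proof}

Let $q_i$ be the number of supplies used or spent on $X_i$ so far. Then $q_i=O(m/\rho')$, while $p_i^*-e_i\ge Cm/2$. Counting the vertices of $X_i$ modulo $2$ shows that $p_i^*-e_i-q_i$ is even. Moreover, $\sum_i(p_i^*-e_i)$ is the total number of supplies. So we can spend the remaining pairs in such a way that, in the end, exactly $p_i^*-e_i$ supplies have gone to $X_i$. This breaks only $O(\eps n)$ original edges.

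Now $X_i$ is partitioned into $\frac12\big(|X_i|-p_i^*+(p_i^*-e_i)\big)=k$ cliques. Each $K_r$ through a vertex of $E$ contains one of these cliques from each part. All other cliques are edges or belong to couples. Fact~\ref{fact:finish} completes the proof of Theorem~\ref{thm:main}. \qed

\section{Constructions}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Take two disjoint cliques whose orders are at least $n/2-2$ and are not divisible by $r$. This graph has $\alpha_\ell=2\ell-2$, minimum degree at least $n/2-3$ and no $K_r$-factor. This settles the case $s=r-1$.

Let $r\ge s+2$. Put $f=f_{\ell,s+1}(n)\ge\ell-1$, $k=n/r$ and $b=\lfloor\min\{m/r,n/r^2\}\rfloor\ge1$, so that $(r-1)f+b\le m$. With $q=\lceil(r-1)/s\rceil\ge2$ we have $\tau_s(r)=\max\{1-s/r,1-1/q\}$. We modify the space barrier of~\cite{HHWY} and the cover barrier of~\cite{CHKWY}.

For the first term, let $X$ consist of $b$ isolated vertices and a $K_{s+1}$-free graph on $s(k-b)+1$ vertices with $\alpha_\ell\le f$. Add $n-|X|$ universal vertices. The resulting graph has $\alpha_\ell\le2f+b\le m$ and minimum degree at least $(1-s/r)n+(s-1)b-1$. In a $K_r$-factor, the $b$ cliques through the isolated vertices would contain no other vertex of $X$. The other cliques would cover at most $s(k-b)$ vertices of $X$, which is too few.

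For the second term, take a clique $U$ of order $b-1$, and split the other vertices into $q$ classes of nearly equal size. On each of the first $q-1$ classes, place a $K_{s+1}$-free graph with $\alpha_\ell\le f$. Let the last class be the disjoint union of a clique and an independent set $I$ of size $b$. Join all pairs of vertices in different classes, and join $U$ to everything. Then $\alpha_\ell\le qf+b\le m$, and the minimum degree is at least $(1-1/q)n+b/r-2$. As $(q-1)s\le r-2$, every $K_r$ meeting $I$ also meets $U$. Since $|U|<|I|$, there is no $K_r$-factor.
\end{proof}

\section{Concluding remarks}

Our results fall short of a complete description of the threshold in three respects.

First, we have not removed $\mu_\ell$ from Theorem~\ref{thm:main} when $\ell\ge3$ divides $r$. The missing case is the analogue of case (B), in which $G$ is close to a complete $(r/\ell)$-partite graph. Our argument there relies on the fact that an edge which loses a vertex leaves a single vertex behind.

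Second, Theorem~\ref{thm:threshold} does not give the asymptotic threshold when $m$ is within a constant factor of some $f_{\ell,s}(n)$. We expect the answer there to depend on the leading constants of the corresponding Ramsey numbers.

Third, we have not determined the best constant $C$. For $\ell=2$ and $r\ge4$, the first construction above with $b=m-2f$ shows that $C\ge1$ is necessary. It is natural to ask whether $\delta(G)\ge\frac{r-2}rn+\alpha(G)$ forces a $K_r$-factor for $r\ge5$. In terms of the complement $H$, this asks for an equitable colouring with $k=n/r$ colours whenever $k\ge\frac12(\Delta(H)+\omega(H)+1)$. That would be an equitable form of Reed's conjecture~\cite{Reed} for dense graphs.

\end{document}
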